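\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title[Brunn-Minkowski inequalities for modified quermassintegrals]{Brunn-Minkowski type inequalities for modified quermassintegrals and uniqueness in the horospherical Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brunn-Minkowski inequality for every modified quermassintegral $\tilde W_k$ of horospherically convex bodies in $\HH$, $n\geq2$, under the hyperbolic $p$-sum of Li and Xu, $\frac12\leq p\leq2$. The exponent is optimal for all $n$, $k$ and $p$, and neither smoothness nor symmetry is assumed. The proof follows the second variation of $\tilde W_k$ along a contracting shifted curvature flow.

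As a consequence, we settle the uniqueness question for the normalized horospherical $p$-Christoffel-Minkowski problem for all $k$, all $p>\frac12$ and arbitrary measures. We also prove the Brunn-Minkowski conjecture of Li and Xu for $k=n-1$, and for every $k$ when the two bodies have the same $\tilde W_k$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By the work of Alexandrov and Fenchel, the $(n+1-k)$-th root of the $k$-th quermassintegral of a convex body in $\mathbb R^{n+1}$ is concave under Minkowski addition. The equality case leads to the Alexandrov-Fenchel-Jessen theorem on the determination of a convex body by one of its area measures, see \cite{Schneider}. In hyperbolic space, the comparison between the quermassintegrals of a single body was obtained by Wang and Xia \cite{WX} for h-convex bodies, and recently by Wei and Zhang \cite{WZ} for all convex bodies. Much less is known for two bodies.

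By an h-convex body we mean a compact intersection of horoballs in $\HH$ with nonempty interior. Such a body $K$ is determined by its horospherical support function $u_K=\log\varphi_K$ on $\Sn$. Andrews, Chen and Wei \cite{ACW} introduced the modified quermassintegrals
\[
\tilde W_k(K)=\sum_{i=0}^k(-1)^{k-i}\binom ki W_i(K),\qquad 0\leq k\leq n,
\]
and proved the Alexandrov-Fenchel inequalities between them. Zhang \cite{Zhang} extended these inequalities, with their equality cases, to nonsmooth bodies.

Extending the harmonic sum of Gallego, Solanes and Teufel \cite{GST}, Li and Xu \cite{LX} defined the hyperbolic $p$-sum by
\[
\varphi_{a\cdot K+_pb\cdot L}^p=a\varphi_K^p+b\varphi_L^p,\qquad \tfrac12\leq p\leq2,\quad a,b\geq0,\quad a+b\geq1 .
\]
Let $r_k(K)$ be the radius of a geodesic ball with the same $\tilde W_k$ as $K$. Li and Xu conjectured that
\begin{equation}\label{conj}
e^{p\,r_k(a\cdot K+_pb\cdot L)}\geq a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)},\qquad 0\leq k\leq n,
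\end{equation}
and verified this for geodesic balls and in some further special cases. For a different addition, Assouline and Klartag \cite{AK} proved a Brunn-Minkowski inequality for area in the hyperbolic plane. To our knowledge, no Brunn-Minkowski inequality for general pairs of bodies has been proved for $\tilde W_k$ with $1\leq k\leq n-1$.

Throughout the paper $n\geq2$, and we put
\[
\alpha=\Big(\max\Big\{n-k+1,\frac{n-2k}{p}\Big\}\Big)^{-1},\qquad p_*=\max\Big\{\frac12,\frac{n-2k}{n-k+1}\Big\}<1 .
\]
For $p\geq p_*$, and in particular for $p=1$, $\alpha$ is the Euclidean exponent $\frac1{n-k+1}$.

\begin{thm}\label{BM}
Let $0\leq k\leq n$ and $\frac12\leq p\leq2$. For any h-convex bodies $K,L$ and $0<t<1$, we have
\begin{equation}\label{eqBM}
\tilde W_k\big((1-t)\cdot K+_pt\cdot L\big)^\alpha\geq(1-t)\tilde W_k(K)^\alpha+t\tilde W_k(L)^\alpha ,
\end{equation}
and $\alpha$ cannot be replaced by a larger exponent. If
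\begin{equation}\label{star}
p>p_*,\qquad\text{or}\qquad p>\tfrac12\ \text{ and }\ \tilde W_k(K)=\tilde W_k(L),
\end{equation}
then equality holds if and only if $K=L$.
\end{thm}

The same method gives the following cases of the conjecture.

\begin{thm}\label{LXthm}
Inequality \eqref{conj} holds for all h-convex bodies $K,L$ when $k=n-1$. For every $0\leq k\leq n$, it holds when $\tilde W_k(K)=\tilde W_k(L)$.
\end{thm}

We next turn to the prescribed measure problem. The first variation of $\tilde W_k$ under the $p$-sum is represented by a measure $S_{p,k}(K,\cdot)$ on $\Sn$. In the smooth case
\[
dS_{p,k}(K,\cdot)=\varphi_K^{-p-k}E_{n-k}(A[\varphi_K])\,d\sigma ,
\]
with the notation of Section \ref{preli}. The horospherical $p$-Christoffel-Minkowski problem of \cite{LX} prescribes this measure. Li and Xu solved it up to a constant factor for even data, under an additional condition when $k\geq1$. They classified the smooth solutions only for constant data. See \cite{LW,LXZ} for later work on existence and convexity of solutions.

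For uniqueness a normalization is necessary: if $k\leq n-1$ and $p>n-2k$, two different balls centered at the origin can have the same measure. We prove the following Minkowski type inequality and uniqueness theorem.

\begin{thm}\label{Mink}
Let $0\leq k\leq n$ and $p\geq\frac12$. For any h-convex bodies $K,L$, we have
\begin{equation}\label{eqMink}
\frac1p\int_{\Sn}(\varphi_L^p-\varphi_K^p)\,dS_{p,k}(K,\cdot)\geq\frac1\alpha\tilde W_k(K)^{1-\alpha}\big(\tilde W_k(L)^\alpha-\tilde W_k(K)^\alpha\big).
\end{equation}
Under \eqref{star}, equality holds if and only if $K=L$.
\end{thm}

\begin{thm}\label{unique}
Let $0\leq k\leq n$, and let $K,L$ be h-convex bodies. Then $K=L$ in each of the following cases.

(1) $p>\frac12$, $\tilde W_k(K)=\tilde W_k(L)$, and $S_{p,k}(K,\cdot)$ is a positive multiple of $S_{p,k}(L,\cdot)$.

(2) $p>p_*$ and $\tilde W_k(K)^{\alpha-1}S_{p,k}(K,\cdot)=\tilde W_k(L)^{\alpha-1}S_{p,k}(L,\cdot)$.

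In particular, for $p>\frac12$ every orthogonal transformation that preserves $S_{p,k}(K,\cdot)$ also preserves $K$.
\end{thm}

Our approach comes from Zhang's rigidity theorem for modified support measures \cite{Zhang}. There a relation between two adjacent orders is studied along the flow of \cite{ACW} driven by the quotient $\tilde E_{k+1}/\tilde E_k$ of shifted mean curvatures. The Newton-Maclaurin inequality and integral identities carry the relation to the next order, and estimates free of curvature bounds carry the conclusion to nonsmooth bodies.

We apply this scheme to a linear relation, the equation satisfied by a function on which the second variation of $\tilde W_k^\alpha$ degenerates. The quotient speed turns the weight $\tilde E_k$ into $\tilde E_{k+1}$, and the linear equation determines the integral of its solution against the new weight. We replace the global term of the flow by the constant $-1$. This is small enough to preserve h-convexity and large enough to absorb the one term of unfavorable sign. It follows that a failure of concavity would persist as the body shrinks, and we exclude failure directly for bodies of large curvature.

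Other ideas are borrowed as well. Following an eigenvalue through a deformation is Hilbert's method for the Brunn-Minkowski inequality. In Section \ref{smallsec} we adapt the Bochner method of Shenfeld and van Handel \cite{SvH} and, for $k=0$, the use of Reilly's formula by Kolesnikov and Milman \cite{KM}.

\begin{rmk}
For $a+b=1$, the conjecture \eqref{conj} is stronger than \eqref{eqBM}. We do not prove it when $0\leq k\leq n-2$ and $\tilde W_k(K)\neq\tilde W_k(L)$. We also make no uniqueness claim for $p\leq\frac12$.
\end{rmk}

\subsection{Organization of this paper}
Section \ref{preli} collects the preliminaries. In Section \ref{sumsec} we compute the variations of $\tilde W_k$ under the $p$-sum. Section \ref{flowsec} treats the flow, and Section \ref{smallsec} treats bodies of large curvature. Theorems \ref{BM} and \ref{LXthm} are proved in Section \ref{BMsec}, and Theorems \ref{Mink} and \ref{unique} in Section \ref{uniqsec}.

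\section{Preliminaries}\label{preli}

Let $\bar g$, $\bar\nabla$, $d\sigma$ and $\omega_n$ be the metric, connection, area element and area of $\Sn$. Let $E_i=\binom ni^{-1}\sigma_i$ be the normalized elementary symmetric functions. We always write $j=n-k$.

\subsection{Horospherical support functions}
We refer to \cite{ACW,LX,Zhang} for the following facts. In the hyperboloid model,
\[
\varphi_K(z)=\max_{X\in K}\big(-\langle X,(z,1)\rangle\big),\qquad z\in\Sn .
\]
For h-convex bodies, $K\subseteq L$ if and only if $\varphi_K\leq\varphi_L$. The outer parallel body of $K$ at distance $s$ corresponds to $e^s\varphi_K$. Hence the Hausdorff distance of $K$ and $L$ is $\max|u_K-u_L|$.

Let $\mathcal H_+$ be the class of smooth strictly h-convex bodies. They correspond to the smooth positive functions $\varphi$ with
\[
A[\varphi]:=\bar\nabla^2\varphi+\Big(\frac{\varphi-\varphi^{-1}}2-\frac{|\bar\nabla\varphi|^2}{2\varphi}\Big)\bar g>0 .
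\]

\begin{lemma}[{\cite[Lemma 1.1]{Zhang}}]\label{approx}
Every h-convex body is the Hausdorff limit of an increasing sequence, and of a decreasing sequence, in $\mathcal H_+$.
\end{lemma}

Let $K\in\mathcal H_+$ have Weingarten map $\mathcal W$, and put $S=\mathcal W-I$. We identify $\partial K$ with $\Sn$ by the horospherical Gauss map. Then
\[
g:=\varphi^{-2}\bar g=\langle S\,\cdot,S\,\cdot\rangle,\qquad R:=\varphi\,\bar g^{-1}A[\varphi]=S^{-1}.
\]
Unless stated otherwise, $\nabla$, norms and integrals refer to $g$ and its volume element $d\mu=\varphi^{-n}d\sigma$, and $E_i$ means $E_i(R)$.

As in \cite{EGM}, $R+\frac12I$ is the Schouten tensor of $g$. The tensor $R$ is Codazzi. In an orthonormal eigenframe of $R$, the curvature operator of $g$ is diagonal with sectional curvatures $1+R_a+R_b$. For all $n\geq2$, these are the Codazzi and Gauss equations of the map $X-\nu$ into the light cone. Replacing $\varphi$ by $e^v\varphi$ changes $R$ to
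\begin{equation}\label{law}
e^{2v}\Big(R+\tfrac12I+\nabla^2v+dv\otimes\nabla v-\tfrac12|\nabla v|^2I\Big)-\tfrac12I .
\end{equation}

\subsection{Modified quermassintegrals and modified area measures}
Put $U_i=\tilde W_{n-i}$, $U=U_j=\tilde W_k$ and $J_i=\int E_i\,d\mu$. The $U_i$ are positive, isometry invariant and continuous in the Hausdorff metric. By \cite{ACW,LX}, a variation $\dot u=f$ in $\mathcal H_+$ gives
\begin{equation}\label{first}
\dot U_i=\int fE_i\,d\mu .
\end{equation}
Moreover,
\begin{equation}\label{J}
J_0=\omega_n-nU_0,\qquad J_i=(2i-n)U_i+iU_{i-1}\quad(1\leq i\leq n).
\end{equation}
For the ball $B_r$ we have $R=\rho I$ with $\rho=e^r\sinh r$, and
\begin{equation}\label{ball}
U(B_r)=\omega_n\int_0^r\sinh^{n-k}s\;e^{-ks}\,ds .
\end{equation}
The modified Alexandrov-Fenchel inequality \cite{ACW} states that, for $j\geq1$,
\begin{equation}\label{AF}
U_{j-1}(K)\geq U_{j-1}(B_r)\quad\text{whenever}\quad U_j(K)=U_j(B_r).
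\end{equation}

The measure $E_j\,d\mu$ extends to all h-convex bodies as a constant multiple of the modified area measure $\tilde S_j(K,\cdot)$, and the extension is weakly continuous in $K$ \cite[Section 2.4]{Zhang}. We define $S_{p,k}(K,\cdot)$ as $\varphi_K^{-p}$ times this extension.

\subsection{Newton tensors and a Bochner inequality}
For $1\leq i\leq n$, let $P_i=\frac1i\,\partial E_i/\partial R$. This tensor is positive definite, and it is divergence free because $R$ is Codazzi. Its eigenvalues are $\sigma_{i-1}(R|a)/(i\binom ni)$, so
\begin{equation}\label{newton}
\tr P_i=E_{i-1},\qquad P_i:R=E_i,\qquad (n-i+1)P_i\leq E_{i-1}I .
\end{equation}

For $1\leq j\leq n-1$, let $[M,M']$ be the Hessian of $E_{j+1}$ at $R$, evaluated on symmetric tensors $M,M'$ and divided by $j(j+1)$. Then $[M,I]=P_j:M$ and $[M,R]=P_{j+1}:M$. Alexandrov's inequality for mixed discriminants \cite{Schneider} gives
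\begin{equation}\label{garding}
[M,M]\,E_{j-1}\leq[M,I]^2 .
\end{equation}

\begin{lemma}\label{bochner}
For $1\leq j\leq n-1$ and smooth $f$, we have
\[
\int[\nabla^2f,\nabla^2f]\,d\mu\geq\int(P_j+P_{j+1})(\nabla f,\nabla f)\,d\mu .
\]
\end{lemma}

\begin{proof}
The Hessian of $\sigma_{j+1}$ at a Codazzi tensor is divergence free. Integration by parts and the Ricci identity give, in an eigenframe of $R$,
\[
\int\sum_{a\neq b}\sigma_{j-1}(R|ab)(f_{aa}f_{bb}-f_{ab}^2)\,d\mu=\int\sum_{a\neq b}\sigma_{j-1}(R|ab)(1+R_a+R_b)f_a^2\,d\mu .
\]
Discard the term containing $R_a$, and use
\[
\sum_{b\neq a}\sigma_{j-1}(R|ab)=(n-j)\sigma_{j-1}(R|a),\qquad\sum_{b\neq a}R_b\,\sigma_{j-1}(R|ab)=j\sigma_j(R|a).
\]
Division by $j(j+1)\binom n{j+1}=j(n-j)\binom nj$ completes the proof.
\end{proof}

\section{Some properties of the hyperbolic $p$-sum}\label{sumsec}

In Sections \ref{sumsec}--\ref{BMsec} we assume $\frac12\leq p\leq2$.

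\subsection{Concavity and strict monotonicity}
Given smooth functions $\varphi>0$ and $f$, consider the path
\begin{equation}\label{path}
\varphi_s^p=(1+spf)\varphi^p .
\end{equation}
A dot denotes the derivative at $s=0$. Put
\[
N=|\nabla f|^2I+(2p-2)\,df\otimes\nabla f .
\]
Since $p\geq\frac12$ and $n\geq2$, we have $N\geq0$, and $N\neq0$ wherever $\nabla f\neq0$.

\begin{lemma}\label{concave}
Along \eqref{path}, we have $\dot R=\nabla^2f+f(I+2R)$, and $B=\varphi^{p-2}R$ satisfies
\[
\ddot B=-\varphi^{p-2}\big((2-p)f^2I+N\big)\leq0 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{law} with $\dot v=f$ and $\ddot v=-pf^2$. This gives the formula for $\dot R$ and
\[
\ddot R=(4-2p)\big(f\dot R-f^2R-\tfrac12f^2I\big)-N .
\]
The first two derivatives of $\varphi^{p-2}$ are $(p-2)f\varphi^{p-2}$ and $(4-2p)f^2\varphi^{p-2}$. The product rule gives $\ddot B$.
\end{proof}

Thus $B$ is concave in $\varphi^p$, which recovers the result of \cite{LX} that the $p$-sum preserves $\mathcal H_+$. By Lemma \ref{approx}, the $p$-sum of arbitrary h-convex bodies is an h-convex body, and it depends continuously on them.

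The next estimate involves no curvature bound. It will give the equality cases for nonsmooth bodies.

\begin{lemma}\label{strict}
Let $K\subseteq L$ be h-convex bodies in the ball of radius $D$ about the origin. Then
\[
U(L)-U(K)\geq c(n,D)\int_{\Sn}(\varphi_L-\varphi_K)^{2j+1}d\sigma,\qquad c(n,D)>0 .
\]
In particular, $U(K)=U(L)$ only if $K=L$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx} we may assume $K,L\in\mathcal H_+$. For $\varphi_t=(1-t)\varphi_K+t\varphi_L$, we have the identity (see \cite{ACW,Zhang})
\begin{align}\label{Aid}
A[\varphi_t]={}&(1-t)A[\varphi_K]+tA[\varphi_L]\nonumber\\
&+t(1-t)\frac{|\varphi_K\bar\nabla\varphi_L-\varphi_L\bar\nabla\varphi_K|^2+(\varphi_L-\varphi_K)^2}{2\varphi_K\varphi_L\varphi_t}\,\bar g .
\end{align}
Hence $A[\varphi_t]\geq c(D)\,t(1-t)(\varphi_L-\varphi_K)^2\bar g$. It remains to integrate \eqref{first} over $0\leq t\leq1$.
\end{proof}

\subsection{The second and third variations}
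Let $1\leq j\leq n$ and $K\in\mathcal H_+$. Define
\[
c=\frac{2j-n-p}{j},\qquad\gamma=p-c,\qquad F=\frac{E_{j-1}}{E_j},\qquad\mathcal D=\varphi^{-n-p}E_j .
\]
Note that $1-c=(k+p)/j>0$. We also put
\[
\mathcal Lf=P_j:\nabla^2f+(E_{j-1}+cE_j)f,\qquad Q(f)=\int f\mathcal Lf\,d\mu,\qquad\ell(f)=\int fE_j\,d\mu .
\]
By \eqref{first}, the differential of $U$ with respect to $\varphi^p$ is $\frac1p\mathcal D\,d\sigma$. By Lemma \ref{concave}, along \eqref{path} we have
\begin{equation}\label{second}
\frac{\dot{\mathcal D}}{\mathcal D}=\frac{j\,\mathcal Lf}{E_j},\qquad\dot U=\ell(f),\qquad\ddot U=jQ(f).
\end{equation}

For a $C^1$ function $C$ of one variable, let
\[
\mathcal Q(f)=Q(f)-C(U)\ell(f)^2,\qquad\Lambda(K)=\sup\Big\{\mathcal Q(f):\int f^2d\mu=1\Big\}.
\]
The operator $\mathcal L$ is elliptic and symmetric. So the supremum is attained by a smooth function, and $\Lambda$ is continuous along smooth families in $\mathcal H_+$. It does not depend on the choice of origin. If $\Lambda(K)=0$, a maximizer satisfies
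\begin{equation}\label{null}
\mathcal Lf=\lambda E_j,\qquad\lambda=C(U)\ell(f).
\end{equation}
We call a nonzero solution of \eqref{null} a \emph{null function}. Integrating \eqref{null} against $1$ and against $f$, we obtain
\begin{align}
\int fE_{j-1}\,d\mu&=\lambda J_j-c\,\ell,\label{int1}\\
\int P_j(\nabla f,\nabla f)\,d\mu&=\int f^2(E_{j-1}+cE_j)\,d\mu-\lambda\ell .\label{int2}
\end{align}

\begin{lemma}\label{third}
Let $f$ be a null function. Deform $K$ by $\partial_\tau u=V\geq0$, keeping $f\varphi^p$ fixed. Then at $\tau=0$ we have
\[
\partial_\tau\mathcal Q(f)\leq\int VE_j\,\mathcal E\,d\mu ,
\]
where
\[
\mathcal E=-(j+1)\lambda^2-C'(U)\ell^2-2\gamma\lambda f+c\gamma f^2-(2-p)Ff^2-\frac{P_j:N}{E_j}.
\]
\end{lemma}

\begin{proof}
Consider the family $(1+spf+\tau pV)\varphi^p$. At $\tau=0$ we have $\partial_\tau U=\int V\varphi^p\,\mathcal D\,d\sigma$, where only $\mathcal D$ depends on $s$. Differentiate once and twice in $s$. Since $\dot{\mathcal D}=j\lambda\mathcal D$, we get
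\[
\partial_\tau\ell=j\lambda\int VE_j\,d\mu,\qquad\partial_\tau Q=\int VE_j\Big(\tfrac1j(\log\mathcal D)^{\cdot\cdot}+j\lambda^2\Big)d\mu .
\]
Therefore
\[
\partial_\tau\mathcal Q=\int VE_j\Big(\tfrac1j(\log\mathcal D)^{\cdot\cdot}-j\lambda^2-C'\ell^2\Big)d\mu .
\]

Write $\frac1j\log\mathcal D=\log y-\gamma\log\varphi$ with $y=E_j(B)^{1/j}$. Then $\dot y/y=\lambda+\gamma f$. The concavity of $E_j^{1/j}$ and Lemma \ref{concave} give
\[
\frac{\ddot y}{y}\leq-(2-p)Ff^2-\frac{P_j:N}{E_j}.
\]
Since $(\log\varphi)^{\cdot\cdot}=-pf^2$, it follows that
\[
\tfrac1j(\log\mathcal D)^{\cdot\cdot}\leq-(\lambda+\gamma f)^2+p\gamma f^2-(2-p)Ff^2-\frac{P_j:N}{E_j}.
\]
As $p-\gamma=c$, this proves the lemma.
\end{proof}

\section{Some properties of contracting shifted curvature flows}\label{flowsec}

Let $1\leq j\leq n$. In terms of $S=R^{-1}$, the quotient $F$ equals $E_{k+1}(S)/E_k(S)$. For $\vartheta\in\{0,1\}$, we consider the flow
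\begin{equation}\label{flow}
\partial_tX=-\big(\vartheta+F(S)\big)\nu .
\end{equation}
This is the flow of \cite{ACW,Zhang} with the global term replaced by $-\vartheta$. On $\mathcal H_+$ it is equivalent to $\partial_tu=-(\vartheta+F)$. In this section, $\nabla$ is the induced connection of the evolving hypersurface and $\dot F$, $\ddot F$ are the derivatives of $F$ with respect to $S$.

\begin{lemma}\label{flowlemma}
The solution of \eqref{flow} starting from $K\in\mathcal H_+$ stays in $\mathcal H_+$ on its maximal time interval. For every $\delta>0$, there is a time at which $R\leq\delta I$ everywhere.
\end{lemma}

\begin{proof}
Step 1: Pinching. The function $F$ is increasing, homogeneous of degree one, concave and inverse concave. Concavity and $F(I)=1$ give $\tr\dot F\geq1$. With $V=\vartheta+F$, the evolution equations of \cite{ACW} read
\begin{align}
\partial_tV&=\dot F^{ab}\nabla_a\nabla_bV+\big(\dot F:(S^2+2S)\big)V,\label{Veq}\\
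\partial_tS&=\dot F^{ab}\nabla_a\nabla_bS+\ddot F(\nabla S,\nabla S)+\Phi,\nonumber
\end{align}
where
\[
\Phi=\big(\dot F:S^2+2V\big)S-(\tr\dot F-\vartheta)S^2+(\dot F:S^2)I .
\]
Choose $0<\varepsilon<\frac1n$ such that $S\geq\varepsilon(\tr S)I$ initially. For such $F$, Andrews \cite[Theorems 3.2 and 4.1]{Andrews} showed that the gradient terms preserve this inequality. Hence it persists if $\Phi_{11}\geq\varepsilon\tr\Phi$ whenever the least eigenvalue satisfies $S_1=\varepsilon\tr S$. At such a point,
\[
\Phi_{11}-\varepsilon\tr\Phi=(\tr\dot F-\vartheta)(\varepsilon|S|^2-S_1^2)+(1-n\varepsilon)\,\dot F:S^2\geq0 ,
\]
because $\varepsilon|S|^2\geq\varepsilon S_1\tr S=S_1^2$.

By \eqref{Veq}, $\min V$ is nondecreasing. Together with the pinching, this bounds $S$ below by a positive constant. So the bodies stay in $\mathcal H_+$, and $\dot F$ is uniformly elliptic. The maximal time is finite, since the speed has a positive lower bound.

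Step 2: Blow-up. If $F$ were bounded, then $S$ would be bounded. The estimates for concave uniformly parabolic equations \cite{Krylov} would then extend the solution. Hence there are points $(x_i,t_i)$ with
\[
m_i:=F(x_i,t_i)=\max_{t\leq t_i}F\longrightarrow\infty .
\]
Rescale parabolically by $m_i$ about $(x_i,t_i)$. The ambient metrics converge to the Euclidean metric. On the time interval $[-1,0]$, the rescaled hypersurfaces have uniformly bounded curvature, and so they are local graphs of uniform size.

In these graphs, the rescaled speed is a bounded positive solution of a linear uniformly parabolic equation with bounded coefficients, by \eqref{Veq}. By the Krylov-Safonov H\"older estimate, it is at least $\frac12$ in a fixed backward neighborhood of $(x_i,0)$. The Harnack inequality then bounds it below on every bounded intrinsic ball about $x_i$, for a fixed time interval ending at $0$ and uniformly in $i$. On these sets the rescaled $S$ stays in a compact subset of the positive cone, and all higher derivatives are bounded \cite{Krylov}.

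A subsequence of the time $0$ slices therefore converges smoothly to a complete, strictly convex hypersurface in $\mathbb R^{n+1}$ whose second fundamental form $h$ satisfies $h\geq\varepsilon(\tr h)I$. Hamilton \cite{Hamilton} proved that such a hypersurface is compact when $n\geq2$. Thus the convergence is global, and along the subsequence $S\geq c_0m_iI$ everywhere at time $t_i$, with $c_0>0$ fixed. This proves the lemma.
\end{proof}

\section{The second variation for bodies of large curvature}\label{smallsec}

\begin{lemma}\label{small}
Let $1\leq j\leq n$ and $C(U)=\beta/U$ with $\beta>\frac1{j+1}$. There is $\delta>0$ such that $\Lambda(K)<0$ for every $K\in\mathcal H_+$ with $R\leq\delta I$.
\end{lemma}

\begin{proof}
If $R\leq\delta I$, the induced sectional curvatures of $\partial K$ are at least $\delta^{-2}$. So $K$ has diameter at most $\pi\delta$. We choose the origin inside $K$.

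Step 1: Let $j\leq n-1$. We show that there is no null function when $R\leq\delta_1I$ and $\delta_1\leq1$ is small. Suppose that $f$ is one, and put
\[
Y=\nabla^2f+fI+\big(\tfrac12f-\lambda\big)R .
\]
By \eqref{null}, $[Y,I]=(\frac12-c)fE_j$. Expanding $[Y,Y]$ and integrating by parts, we get
\begin{align*}
\int[Y,Y]\,d\mu={}&\int\Big([\nabla^2f,\nabla^2f]-(2P_j+P_{j+1})(\nabla f,\nabla f)\Big)d\mu\\
&+\int\Big(f^2(E_{j-1}+E_j)+\big(\lambda-\tfrac12f\big)^2E_{j+1}\Big)d\mu-2\lambda\ell .
\end{align*}
Estimate the right side from below by Lemma \ref{bochner} and \eqref{int2}, and the left side from above by \eqref{garding}. This yields
\[
\lambda\ell\geq\int\big(\lambda-\tfrac12f\big)^2E_{j+1}\,d\mu+\int f^2E_j\Big(1-c-\big(c-\tfrac12\big)^2\frac{E_j}{E_{j-1}}\Big)d\mu .
\]

Fix $\theta\in(0,1)$ with $(1-\theta)(j+1)\beta>1$. We have $(\lambda-\frac12f)^2\geq(1-\theta)\lambda^2-f^2/(4\theta)$, and \eqref{newton} gives $E_{i+1}\leq\delta_1E_i$ for all $i$. Since $\lambda\ell=\lambda^2U/\beta$, for small $\delta_1$ we obtain
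\begin{equation}\label{nonull}
\lambda^2\frac U\beta\geq(1-\theta)\lambda^2J_{j+1}+\frac{1-c}2\int f^2E_j\,d\mu .
\end{equation}

By \eqref{J}, $iU_{i-1}=J_i+(n-2i)U_i$, and the last coefficient is negative for $i=n$. Downward induction gives $U_{i-1}\leq c_nJ_i$ for all $i$. It follows that $(j+1)U\leq(1+nc_n\delta_1)J_{j+1}$. For small $\delta_1$ we thus have $(1-\theta)J_{j+1}\geq U/\beta$, and \eqref{nonull} forces $f=0$. This is a contradiction.

Step 2: Let $j\leq n-1$ and $R\leq\delta I$. Join $K$ to the ball $B_\delta$ by $\varphi_t=(1-t)\varphi_K+te^\delta$. We have $|\varphi_K-1|+|\bar\nabla\varphi_K|=O(\delta)$. By \eqref{Aid}, all these bodies lie in $\mathcal H_+$ and satisfy $R\leq\delta_1I$ when $\delta$ is small. By Step 1, $\Lambda$ does not vanish along the path.

On $B_\delta$ we have $\mathcal L=\rho^{j-1}(\frac1n\Delta_g+1+c\rho)$, and the first nonzero eigenvalue of $-\Delta_g$ is $n(1+2\rho)$. Since $c<1$, the form $\mathcal Q$ is negative on functions of mean zero. These are $\mathcal Q$-orthogonal to the constants, and by \eqref{ball},
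\[
\mathcal Q(1)=\omega_n\delta^{j-1}\big(1-(j+1)\beta+o(1)\big)<0 .
\]
Hence $\Lambda(B_\delta)<0$, and so $\Lambda(K)<0$.

Step 3: Let $j=n$, so that $U$ is the volume. In this step, $\nabla$ and the boundary integrals refer to the induced metric, and $D$ is the ambient connection. With $H=\tr\mathcal W$, we have
\[
nQ(f)=\int_{\partial K}\big((H-p)f^2-S^{-1}(\nabla f,\nabla f)\big),\qquad\ell(f)=\int_{\partial K}f .
\]
Solve $\Delta\chi=\ell/U$ in $K$ with $\partial_\nu\chi=f$ on $\partial K$. Reilly's formula \cite{Reilly} reads
\[
\int_K\big((\Delta\chi)^2-|D^2\chi|^2+n|D\chi|^2\big)=\int_{\partial K}\big(Hf^2-2\langle\nabla f,\nabla\chi\rangle+\mathcal W(\nabla\chi,\nabla\chi)\big).
\]
Use $S(\nabla\chi,\nabla\chi)-2\langle\nabla f,\nabla\chi\rangle\geq-S^{-1}(\nabla f,\nabla f)$ and $p\geq\frac12$. This gives
\[
nQ(f)\leq\int_K\big((\Delta\chi)^2-|D^2\chi|^2+n|D\chi|^2\big)-\frac12\int_{\partial K}|D\chi|^2 .
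\]

The field $Z=\sinh r\,\partial_r$ satisfies $\operatorname{div}Z\geq n+1$ and $|Z|\leq\epsilon:=\sinh(\pi\delta)$ on $K$. The divergence theorem for $|D\chi|^2Z$ gives
\[
n\int_K|D\chi|^2\leq\epsilon\int_{\partial K}|D\chi|^2+\epsilon^2\int_K|D^2\chi|^2 .
\]
Since $(n+1)|D^2\chi|^2\geq(\Delta\chi)^2$, for $\epsilon<\frac12$ we conclude that
\[
nQ(f)\leq\frac{n+\epsilon^2}{n+1}\,\frac{\ell^2}U-\Big(\frac12-\epsilon\Big)\int_{\partial K}f^2 .
\]
As $\beta>\frac1{n+1}$, this gives $\Lambda(K)<0$ for small $\delta$.
\end{proof}

\section{Brunn-Minkowski type inequalities for h-convex bodies}\label{BMsec}

We first combine the last three sections.

\begin{lemma}\label{continuity}
Let $1\leq j\leq n$, $\vartheta\in\{0,1\}$ and $K\in\mathcal H_+$. Let $C$ be a $C^1$ function on $(0,U(K)]$ with $\liminf_{s\to0}sC(s)>\frac1{j+1}$. Suppose that every null function of every body in $\mathcal H_+$ with $U\leq U(K)$ satisfies
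\begin{equation}\label{sign}
\int(\vartheta E_j+E_{j-1})\,\mathcal E\,d\mu<0 .
\end{equation}
Then $\Lambda(K)<0$.
\end{lemma}

\begin{proof}
Let $K_t$ solve \eqref{flow} with $K_0=K$. Then $U(K_t)$ decreases. A body with $R\leq\delta I$ has small diameter and hence small $U$. By Lemmas \ref{flowlemma} and \ref{small}, there is therefore a time $t_1$ with $\Lambda(K_{t_1})<0$.

Suppose that $\Lambda(K)\geq0$. Let $t_0$ be the last time before $t_1$ at which $\Lambda(K_t)\geq0$. Then $\Lambda(K_{t_0})=0$, so $K_{t_0}$ has a null function $f$, and $\mathcal Q(f)=0$. Put $f_t=f\varphi_{t_0}^p/\varphi_t^p$. The flow satisfies $\partial_tu=-V$ with $VE_j=\vartheta E_j+E_{j-1}$. By Lemma \ref{third} and \eqref{sign}, $\mathcal Q(f_t)$ has a positive derivative at $t_0$. Thus $\Lambda(K_t)>0$ shortly after $t_0$, which contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
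If $j=0$, then $\alpha=1$, and $U=\frac1n\int(1-\varphi^{-n})\,d\sigma$ is concave in $\varphi^p$. This proves \eqref{eqBM} for $k=n$. In Steps 1 and 2 we assume $j\geq1$.

Step 1: Fix $\beta>(1-\alpha)/j$ and put $C(U)=\beta/U$. The definition of $\alpha$ gives
\begin{equation}\label{beta}
\kappa:=j+1-\frac1\beta>0,\qquad\text{and}\qquad\frac c\beta<2j-n\quad\text{if }c>0 .
\end{equation}
For a null function we have $\lambda\ell=\lambda^2U/\beta\geq0$ and
\[
\mathcal E=-\kappa\lambda^2-2\gamma\lambda f+c\gamma f^2-(2-p)Ff^2-\frac{P_j:N}{E_j}.
\]
We claim that, for some $\kappa'>0$,
\begin{equation}\label{claim}
\int(E_j+E_{j-1})\,\mathcal E\,d\mu\leq-\kappa'\lambda^2J_j-\int F\,P_j:N\,d\mu .
\end{equation}
The right side vanishes only if $\ell=0$ and $f$ is constant, that is, only if $f=0$. So \eqref{claim} implies \eqref{sign} with $\vartheta=1$.

Suppose first that $\gamma\leq0$. Then $c\geq p>0$. By \eqref{beta}, $1/\beta<j+p/c$, so $\kappa':=\kappa+\gamma/c$ is positive. We have
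\[
-\kappa\lambda^2-2\gamma\lambda f+c\gamma f^2=-\kappa'\lambda^2+\frac\gamma c(\lambda-cf)^2\leq-\kappa'\lambda^2 ,
\]
and \eqref{claim} follows.

Suppose now that $\gamma>0$. By \eqref{int1},
\[
\lambda\int fE_{j-1}\,d\mu=\lambda^2\Big(J_j-\frac c\beta U\Big)\geq0 .
\]
The sign is clear if $c\leq0$. If $c>0$, it follows from \eqref{beta} and $J_j\geq(2j-n)U$. Put $I_0=\int f^2E_j\,d\mu$ and $I_1=\int f^2E_{j-1}\,d\mu$. To obtain \eqref{claim} with $\kappa'=\kappa$, it now suffices to show that
\begin{equation}\label{rest}
-2\gamma\lambda\ell+c\gamma(I_0+I_1)-\int P_j:N\,d\mu\leq0 .
\end{equation}
This is clear if $c\leq0$. Let $c>0$. By \eqref{newton},
\[
P_j:N\geq(k+2p-1)P_j(\nabla f,\nabla f)\geq\gamma P_j(\nabla f,\nabla f),
\]
because $\gamma=p-1+(k+p)/j\leq k+2p-1$. By \eqref{int2}, the left side of \eqref{rest} is therefore at most
\[
-2\gamma\lambda\ell+c\gamma(I_0+I_1)-\gamma(I_1+cI_0-\lambda\ell)=-\gamma\lambda\ell-\gamma(1-c)I_1\leq0 .
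\]
This proves the claim.

Step 2: Apply Lemma \ref{continuity} and let $\beta$ decrease to $(1-\alpha)/j$. By \eqref{second}, we obtain $\ddot U\leq(1-\alpha)\dot U^2/U$ along every path \eqref{path} in $\mathcal H_+$. For $K,L\in\mathcal H_+$, the bodies $K_t=(1-t)\cdot K+_pt\cdot L$ lie in $\mathcal H_+$ and form such a path near each $t$. Hence $U(K_t)^\alpha$ is concave in $t$. Lemma \ref{approx} extends \eqref{eqBM} to all h-convex bodies.

Step 3: Suppose that \eqref{eqBM} holds with an exponent $\alpha'>0$. Taking concentric balls, we see that $U(B_r)^{\alpha'}$ is a concave function of $e^{pr}$. By \eqref{ball}, $U(B_r)$ has order $r^{n-k+1}$ as $r\to0$. If $n>2k$, it has order $e^{(n-2k)r}$ as $r\to\infty$. Concavity therefore requires $\alpha'(n-k+1)\leq1$ and $\alpha'(n-2k)\leq p$. Thus $\alpha'\leq\alpha$.

Step 4: Suppose that equality holds in \eqref{eqBM} and that \eqref{star} is satisfied. Let $q=p_*$ in the first case of \eqref{star}, and $q=\frac12$ in the second. Put $K_t'=(1-t)\cdot K+_qt\cdot L$. The inequality between power means gives $K_t'\subseteq K_t$. Inequality \eqref{eqBM} for $q$ gives $U(K_t')\geq U(K_t)$. By Lemma \ref{strict}, $K_t'=K_t$. So the power means of orders $q<p$ of $\varphi_K$ and $\varphi_L$ agree everywhere, and $K=L$. The converse is clear.
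\end{proof}

\begin{proof}[Proof of Theorem \ref{LXthm}]
By Lemma \ref{approx} we may take $K,L\in\mathcal H_+$, after the following reduction to $a+b=1$. For $j\geq1$, \eqref{J} and \eqref{AF} give $J_j(K)\geq J_j(B_r)$ when $r=r_k(K)$. For $j=0$ equality holds. By \eqref{first}, $r_k$ thus grows at rate at least one along outer parallel bodies, as observed in \cite{LX}. By approximation, the same holds for all h-convex bodies. The body $a\cdot K+_pb\cdot L$ is the outer parallel body, at distance $\frac1p\log(a+b)$, of the sum with normalized weights. So it suffices to treat $a+b=1$.

The second assertion is then contained in Theorem \ref{BM}. For the first, let $j=1$, so that
\[
c=2-n-p<0,\qquad\gamma=n-2+2p\geq\frac n2 .
\]

Step 1: For a body with given $U$, let $r=r_k$, $\rho=e^r\sinh r$ and $w=dU/dr=\omega_n\rho e^{-nr}$. By \eqref{second}, the concavity of $e^{pr}$ along the paths \eqref{path} is equivalent to
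\begin{equation}\label{goal}
Q(f)\leq C_0(U)\ell(f)^2,\qquad C_0=\frac{\rho^{-1}+c}{w}.
\end{equation}
Using $d\rho/dr=1+2\rho$ and $dw/dr=(\rho^{-1}+c+p)w$, we compute
\begin{equation}\label{C0}
-(2C_0^2+C_0')w^2=2\gamma(\rho^{-1}+c)-c\gamma+(2-p)\rho^{-1}.
\end{equation}

Fix $K\in\mathcal H_+$. We have $sC_0(s)\to\frac12$ as $s\to0$. So for $M$ large, the function $h(s)=e^{Ms}/s$ satisfies $4C_0h+h'>0$ on $(0,U(K)]$. We verify \eqref{sign} with $\vartheta=0$ for $C=C_0+\varepsilon h$ and any $\varepsilon>0$.

Step 2: Let $f$ be a null function and put $x=\ell/w$. Then $\lambda=(\rho^{-1}+c)x+\varepsilon h\ell$. By \eqref{C0},
\begin{align}\label{E1}
\mathcal E\leq{}&-\frac{2\gamma}\rho x(f-x)+c\gamma(f-x)^2-(2-p)\Big(\frac{f^2}{E_1}-\frac{x^2}\rho\Big)\nonumber\\
&-2\gamma\varepsilon h\ell f-\varepsilon(4C_0h+h')\ell^2 .
\end{align}
Let $d=U_0-U_0(B_r)$, which is nonnegative by \eqref{AF}. By \eqref{J}, $J_1=w+d$ and $J_0=w/\rho-nd$. Hence \eqref{int1} gives
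\[
x\int(f-x)\,d\mu\geq x^2d\,(\rho^{-1}+2-p)\geq0 .
\]
In particular $\ell\int f\,d\mu\geq0$. Since $f^2/E_1\geq2xf/\rho-x^2E_1/\rho^2$, we also have
\[
\int\Big(\frac{f^2}{E_1}-\frac{x^2}\rho\Big)d\mu\geq\frac2\rho\,x\int(f-x)\,d\mu-\frac{x^2d}\rho(n+\rho^{-1})\geq-\frac{nx^2d}\rho .
\]
Integrating \eqref{E1}, we obtain
\[
\int\mathcal E\,d\mu\leq-(2\gamma-n)(2-p)\frac{x^2d}\rho+c\gamma\int(f-x)^2d\mu-\varepsilon(4C_0h+h')\ell^2J_0 .
\]
Each term is nonpositive, and the last two vanish together only if $f=0$. As $E_{j-1}=1$, this is \eqref{sign}. Lemma \ref{continuity} and $\varepsilon\to0$ give \eqref{goal}, which completes the proof.
\end{proof}

\section{Minkowski type inequalities and uniqueness}\label{uniqsec}

\begin{proof}[Proof of Theorem \ref{Mink}]
Denote the left side of \eqref{eqMink} by $\mathcal M_p(K,L)$. Let $p\leq2$ and $K,L\in\mathcal H_+$. Then \eqref{eqMink} follows by differentiating \eqref{eqBM} at $t=0$. Lemma \ref{approx} and the weak continuity of $S_{p,k}$ give the inequality for all h-convex bodies. Moreover,
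\[
\mathcal M_p(K,L)=\int_{\Sn}\frac{(\varphi_L/\varphi_K)^p-1}p\,dS_{0,k}(K,\cdot)
\]
is nondecreasing in $p$, while $\alpha$ is constant for $p\geq p_*$. This proves \eqref{eqMink} for $p>2$.

Suppose that equality holds and that \eqref{star} is satisfied. By the monotonicity just noted, we may replace $p$ by $\min\{p,2\}$. For $K_t=(1-t)\cdot K+_pt\cdot L$, we have $\mathcal M_p(K,K_t)=t\mathcal M_p(K,L)$. Applying \eqref{eqMink} to $K$ and $K_t$, we get
\[
U(K_t)^\alpha-U(K)^\alpha\leq t\big(U(L)^\alpha-U(K)^\alpha\big).
\]
So equality holds in \eqref{eqBM}, and Theorem \ref{BM} gives $K=L$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
In case (1), Theorem \ref{Mink} shows that $\mathcal M_p(K,L)$ and $\mathcal M_p(L,K)$ are nonnegative. By hypothesis, each is a negative multiple of the other. So both vanish, and the equality case gives $K=L$.

In case (2), multiply \eqref{eqMink} by $U(K)^{\alpha-1}$, and add the same inequality with $K$ and $L$ interchanged. Both sides of the sum vanish. Hence equality holds in \eqref{eqMink}, and $K=L$.

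The last assertion follows by applying (1) to $K$ and its image under the orthogonal transformation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, \emph{Volume preserving flow and Alexandrov-Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. \textbf{23} (2021), 2467--2509.

\bibitem{AK} R. Assouline and B. Klartag, \emph{Horocyclic Brunn-Minkowski inequality}, Adv. Math. \textbf{436} (2024).

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem{GST} E. Gallego, G. Solanes and E. Teufel, \emph{Linear combinations of hypersurfaces in hyperbolic space}, Monatsh. Math. \textbf{169} (2013), 329--354.

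\bibitem{Hamilton} R. S. Hamilton, \emph{Convex hypersurfaces with pinched second fundamental form}, Comm. Anal. Geom. \textbf{2} (1994), 167--172.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn-Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

\bibitem{Krylov} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem{LX} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{LXZ} T. Liu, L. Xu and Y. Zhou, \emph{A hyperbolic microscopic convexity principle}, arXiv:2611.35751.

\bibitem{LW} T. Luo and Y. Wei, \emph{The horospherical $p$-Christoffel-Minkowski problem in hyperbolic space}, Nonlinear Anal. (2025).

\bibitem{Reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

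\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov-Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Zhang} X. Zhang, \emph{Modified support measures and Alexandrov-Fenchel type inequalities for nonsmooth h-convex bodies in hyperbolic space}, arXiv:2610.18761.

\end{thebibliography}
\end{document}
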